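# Exact Maximum Entropy Solutions of Transport Equations in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maximum Entropy Principle is known to reproduce solutions of several one-dimensional transport equations when the constraints are low-lying moments. The converse is proved here in any dimension. For diffusion with arbitrary smooth forces and sources, every finite set of constraints that closes the equation exactly consists of first and second moments, and all such sets are classified. For a large class of confining polynomial potentials a single maximum entropy solution forces the same conclusion. For strongly confining smooth potentials the only maximum entropy solution is the equilibrium.

## I. INTRODUCTION

Many transport processes are described by a density $\rho(x,t)$ on $\mathbb R^n$ obeying

$$\partial_t\rho=\Delta\rho-\nabla\cdot(K\rho)+c\rho ,\tag{1}$$

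where the force $K(x)$ and the source rate $c(x)$ are smooth. The Maximum Entropy Principle (MEP) [1] replaces this equation by finitely many numbers. One maximizes $-\int\rho\ln(\rho/\rho_0)\,dx$ at fixed values of the mass and of $\int\rho\,O_i\,dx$, and finds

$$\rho=\rho_0(x)\exp\Big(\lambda_0+\sum_{i=1}^N\lambda_iO_i(x)\Big).\tag{2}$$

Secrest, Conroy and Miller [2] proposed the constraints $x$, $x^2$ and the potential $u(x)$ as a common description of one-dimensional transport. They verified this on known solutions of the advection equation, the diffusion equation and a static Fokker–Planck equation. Their work leaves open when (2) is exact, and whether other constraints would be exact for other forces.

The form (2) is widely used as an approximation [3,4], and Brigo and Pistone [4] give a tangency criterion for it to be exact. Brigo [5] showed that a prescribed curve of such densities can be produced by a suitable time-dependent force. Exact families with quadratic exponents are known from the filters of Beneš [6] and Daum [7].

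The closest converse results are those of Ocone [8] and Filipović [9]. Ocone showed that the functions in a finite-dimensional estimation algebra have degree at most two. He uses all iterated commutators with the generator, which are not available here. Filipović showed, under nondegeneracy conditions, that the exponents of interest rate models have degree at most two if they are assumed to be polynomials. Below, the form of the constraints is not assumed.

Let $\mathcal P_2$ denote the polynomials of degree at most two. Let $\rho_0>0$ and the $O_i$ be smooth, with $1,O_1,\dots,O_N$ a basis of a space $V$. Call the family (2) *closed* if each $\lambda$ in some nonempty open set is the initial value of a solution of (1) of the form (2). Put

$$B=2\nabla\ln\rho_0-K,\qquad \gamma=\rho_0^{-1}\big[\Delta\rho_0-\nabla\cdot(K\rho_0)+c\rho_0\big].$$

**Theorem 1.** *The family (2) is closed if and only if the following two conditions hold.*

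*(i) After a translation of the origin,*
$$V=\mathbb R\oplus\{e\cdot x:e\in E\}\oplus\{x\cdot Ax:A\in\mathcal J\}.$$
*Here $E$ is a subspace of $\mathbb R^n$, and $\mathcal J$ is a linear space of symmetric matrices such that $A^2\in\mathcal J$ and $AE\subset E$ for all $A\in\mathcal J$.*

*(ii) $\gamma\in V$, and $B\cdot\nabla f\in V$ for all $f\in V$.*

*In particular $V\subset\mathcal P_2$, and $N\le n(n+3)/2$.*

*Suppose that $K=-\nabla u$, and put $W=\frac14|\nabla u|^2-\frac12\Delta u-c$. For a closed family there is an orthogonal splitting $x=(y,z)$ such that the constraints depend only on $y$, and*

$$W=Q(y)+W_2(z),\qquad \rho=e^{-u/2}\chi(z)\,e^{q(y)},\qquad \Delta\chi=W_2\chi ,\tag{3}$$

*where $Q$ and $q$ are quadratic and $\chi>0$ is fixed. Conversely, whenever $W$ and $\chi$ are as in (3), letting $q$ range over all quadratics gives a closed family.*

A single solution might have the form (2) without belonging to a closed family. Take $c=0$ and $K=-\nabla u$. By a *maximum entropy solution* we mean a positive smooth solution of (1), of unit mass, which has the form (2) for all $t>0$. The functions $\rho_0$ and $O_i$ are independent of time and otherwise arbitrary. When $d\mu=e^{-u}dx$ is a probability measure, $P_t$ denotes the heat semigroup of $L=\Delta-\nabla u\cdot\nabla$ on $L^1(\mu)$.

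**Theorem 2.** *Let $u$ be smooth with $\int e^{-u}dx=1$, and let $\rho$ be a maximum entropy solution.*

*(a) Suppose that $u$ is a polynomial and that*

$$Gx\cdot\nabla u\ge\delta u-C(1+|x|^2)\tag{4}$$

*for some symmetric positive definite matrix $G$ and some $\delta>0$. Then*

$$\rho(x,t)=\exp\big[\lambda_0(t)+\lambda_1(t)\cdot x+x\cdot\lambda_2(t)x-u(x)\big].\tag{5}$$

*(b) Suppose that $u$ is a polynomial whose Hessian is bounded below. Then there is an orthogonal splitting $x=(y,z)$, possibly without $y$ variables, such that $u=Q(y)+u_2(z)$ with $Q$ quadratic, and $\rho$ is a Gaussian in $y$ times $e^{-u_2(z)}$.*

*(c) Suppose that the $O_i$ are bounded, or that some $P_{t_0}$ is bounded from $L^1(\mu)$ to $L^\infty$. Then $\rho=e^{-u}$ for all $t$.*

Equation (5) is the ansatz of [2], now shown to be necessary. Condition (4) holds, with $G=I$, when the Hessian is bounded below. It also holds for any sum of nonnegative homogeneous forms and a quadratic. Other choices of $G$ admit curved valleys such as $(x_2-x_1^3)^2+x_1^2$.

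## II. CLOSED FAMILIES

Inserting $\rho=\rho_0e^f$ in (1) gives

$$\partial_tf=|\nabla f|^2+\Delta f+B\cdot\nabla f+\gamma .$$

The family is closed exactly when the right side lies in $V$ for an open set of $f\in V$. This is the tangency criterion of [4], and says that $V$ is an invariant subspace in the sense of [10]. Modulo $V$, the right side is a quadratic polynomial in the multipliers, so its homogeneous parts must vanish separately. Closure is therefore equivalent to

$$\nabla f\cdot\nabla g\in V,\qquad \Delta f+B\cdot\nabla f\in V,\qquad\gamma\in V\qquad(f,g\in V).\tag{6}$$

### A. The gradient product

Let $f^\tau$ be a smooth solution of $\partial_\tau f^\tau=|\nabla f^\tau|^2$ on $\mathbb R^n\times T$, where $T$ is an interval containing $0$. Along a solution of $\dot x=-2\nabla f^\tau(x)$ the gradient is constant. These characteristics are thus the lines $x-2\tau\nabla f^0(x)$, and they exist throughout $T$.

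Along them the Hessian obeys $\dot H=2H^2$, so an eigenvalue $m$ becomes $m/(1-2\tau m)$. Since the Hessian stays finite,

$$1-2\tau m>0\quad\text{for all }\tau\in T\text{ and all eigenvalues }m\text{ of }D^2f^0(x).\tag{7}$$

**Lemma 1.** *Let $V\subset C^\infty(\mathbb R^n)$ be finite-dimensional, contain the constants, and contain $\nabla f\cdot\nabla g$ for all $f,g\in V$. Then $V\subset\mathcal P_2$.*

*Proof. Step 1: Hessians are bounded.* The equation $\partial_\tau f=|\nabla f|^2$ is an ordinary differential equation on $V$. It can be solved for small $\tau$ of both signs, so by (7) every $f\in V$ has a bounded Hessian.

*Step 2: if $V\ne\mathbb R$, then $V$ contains a nonzero linear function or the squared distance to a proper affine subspace.* We use the argument of Kaplan and Yorke [11] for the quadratic map $f\mapsto|\nabla f|^2$ on $V/\mathbb R$. Either it vanishes at a nonzero point, or after normalization it is an even map of the unit sphere to itself. An even map has a fixed point. Indeed its degree is even, while a map without fixed points is homotopic to the antipodal map. (For the zero-dimensional sphere the claim is trivial.)

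Rescaling and adding a constant, we obtain a nonconstant $g\in V$ for which either $|\nabla g|^2$ is constant or $|\nabla g|^2=4g$. Such transnormal functions were studied by Wang [12]; a direct argument suffices here.

If $|\nabla g|^2$ is constant, then $g^\tau=g+\tau|\nabla g|^2$ exists for all $\tau$. By (7), $g$ is affine.

If $|\nabla g|^2=4g$, then $g^\tau=g/(1-4\tau)$ exists for all $\tau<1/4$. By (7), $g$ is convex. Constancy of the gradient along characteristics gives
$$g(x-2\tau\nabla g(x))=(1-4\tau)^2g(x).$$
Hence $x-\frac12\nabla g(x)$ lies in the closed convex set $M=\{g=0\}$, at distance $\sqrt{g(x)}$ from $x$. As $\sqrt g$ is 1-Lipschitz, $g=\operatorname{dist}(\cdot,M)^2$.

Suppose $M$ were not affine. It would have a relative boundary point $p$ and a unit vector $\nu$, parallel to its affine hull, with $g(p+s\nu)=s^2$ for $s\ge0$. Then $\partial_\nu^2g(p)=2$, although $\partial_\nu^2g=0$ on the relative interior of $M$. This contradicts continuity.

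*Step 3: elements with bounded gradient are affine.* A bounded function with bounded Hessian has a bounded gradient. The bounded elements of $V$ therefore form a space satisfying the hypotheses of the lemma, and by Step 2 they are constants. If $f\in V$ has a bounded gradient, then $|\nabla f|^2$ is consequently constant, and $f$ is affine as in Step 2.

*Step 4: induction on $n$.* The cases $n=0$ and $V=\mathbb R$ are trivial. Otherwise, put $E=\{e:e\cdot x\in V\}$.

Suppose first that $E\ne0$, and write $x=(y,z)\in E\oplus E^\perp$. For $e\in E$ and $f\in V$, the function $\partial_ef$ lies in $V$ and has a bounded gradient. It is thus affine, and by the definition of $E$ it depends only on $y$. So $f$ is the sum of a quadratic in $y$ and $f(0,z)$. The functions $f(0,z)$ satisfy the hypotheses on $E^\perp$, and are quadratic by induction.

If $E=0$, Step 2 provides coordinates $x=(y,z)$ with $|y|^2\in V$. Then $y\cdot\nabla_y$ preserves $V$, so $f(\epsilon y,z)\in V$ for all $\epsilon>0$. Taking limits of difference quotients at $\epsilon=0$ shows that the Taylor terms
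$$f(0,z),\qquad b(z)\cdot y,\qquad y\cdot A(z)y$$
of $f$ lie in $V$. So does the remainder, which vanishes to third order on $y=0$.

The elements of $V$ vanishing to third order on $y=0$ form a subspace invariant under $y\cdot\nabla_y$. A complex eigenfunction in it would be homogeneous in $y$, with a degree of real part at least three. This contradicts Step 1, so the remainder is zero.

By Step 1 again, $A$ is bounded, and the second derivatives of $A$ and $b$ vanish. Hence $A$ is constant and $b$ is affine. Finally $f(0,z)$ is quadratic by induction. ∎

### B. Proof of Theorem 1

Assume (6). By Lemma 1, $V\subset\mathcal P_2$. Then $\Delta f$ is constant, which gives (ii).

Let $\mathcal J$ be the space of Hessians of elements of $V$. It is closed under squaring, so it is a Jordan algebra, as for the quadratic polynomials in [13]. Let $Y$ be the sum of the ranges of its elements. The orthogonal projector $P$ onto $Y$ is a polynomial without constant term in $\sum_jA_j^2$, where the $A_j$ form a basis of $\mathcal J$. Thus $P\in\mathcal J$.

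Choose $g=x\cdot Px+b\cdot x\in V$, and translate the origin so that $Pb=0$. Then $|\nabla g|^2=4|Px|^2+|b|^2$, so $|Px|^2\in V$ and $Px\cdot\nabla$ preserves $V$. This operator has eigenvalue $2$ on the forms $x\cdot Ax$ with $A\in\mathcal J$, and eigenvalues $0$ and $1$ on affine functions. So $V$ is the direct sum in (i). The gradient product of $e\cdot x$ and $x\cdot Ax$ is $2Ae\cdot x$, which gives $AE\subset E$. Conversely, (i) and (ii) imply (6).

Now let $K=-\nabla u$ and put $\phi=\ln\rho_0+u/2$. Then
$$B=2\nabla\phi,\qquad \gamma=\Delta\phi+|\nabla\phi|^2-W.$$
Since $PE\subset E$, we can write $x=(y',y'',z)$ with $y'\in Y$, $y''\in E\cap Y^\perp$, and $z$ orthogonal to $Y+E$. Each element of $V$ is a quadratic in $y'$ plus a linear function of $y''$.

The function $y'\cdot\nabla\phi$ lies in $V$ and vanishes at $y'=0$, so it is a quadratic in $y'$ alone. Integrating along rays shows that $\phi-\phi(0,y'',z)$ is a quadratic in $y'$. The components of $\nabla_{y''}\phi$ lie in $V$ and are independent of $y'$, so they are affine in $y''$ and independent of $z$.

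Hence $\phi$ is a quadratic in $y=(y',y'')$ plus a function $\ln\chi(z)$. The formula for $\gamma$ now gives (3). For the converse take $\rho_0=e^{-u/2}\chi$. Then $B\cdot\nabla q=0$ and $\gamma=-Q$, so (6) holds. ∎

The same derivation of (6) works if the open set of multipliers is replaced by any set lying on no quadric. Also, time dependence of $K$, $c$, $\rho_0$ or the $O_i$ only adds terms of degree at most one in the multipliers. If such a family is closed at every time, (i) therefore holds at every time.

## III. SINGLE SOLUTIONS

Along one trajectory the multipliers may satisfy quadratic relations, and (6) is no longer available. We use analytic continuation in $x$ instead.

### A. Approach to equilibrium

Put $h=\rho e^u$ and $\psi=\ln h$. Then

$$\partial_th=Lh,\qquad\partial_t\psi=L\psi+|\nabla\psi|^2 .\tag{8}$$

In this section $V$ is the span of the functions $\psi(t)$, $t>0$. It is finite-dimensional and consists of smooth functions.

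The functions $Lf+|\nabla f|^2$, $f\in V$, lie in a finite-dimensional space containing $V$. Projecting that space onto $V$ turns (8) into a polynomial differential equation on $V$. So $\psi(t)$ is real analytic in $t$, and its values on any time interval span $V$.

We use three standard facts [14]. Every nonnegative solution satisfies $h(t+s)\ge P_sh(t)$. Since $\mu$ is finite, $P_s1=1$ and $P_s$ preserves $\mu$-integrals. Finally, $P_sg\to\int g\,d\mu$ in $L^1(\mu)$ as $s\to\infty$.

Our solution has constant mass, so $h(t+s)=P_sh(t)$ and $h(t)\to1$ in $L^1(\mu)$. Thus $\psi(t)\to0$ in measure. Since $V$ is finite-dimensional,

$$\|\psi(t)\|\to0\qquad(t\to\infty)\tag{9}$$

in any norm on $V$.

### B. The exponent is a polynomial

The next lemma does not require $e^{-u}$ to be integrable. It uses Hadamard factorization in the manner of Hudson's theorem on Wigner functions [15].

**Lemma 2.** *If $u$ is a polynomial and $\rho$ is a maximum entropy solution, then $\ln\rho(\cdot,t)-\ln\rho(\cdot,s)$ is a polynomial for all $s,t>0$.*

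*Proof.* The function $\Psi=e^{u/2}\rho$ solves $\partial_t\Psi=\Delta\Psi-W\Psi$, with $W$ a polynomial. Fix an integer $d\ge\max(3,\deg u,\deg W)$.

On a parabolic cylinder at $(x,t)$ of radius a small multiple of $(1+|x|)^{-d}$, the rescaled coefficients of (1) are bounded. The local $L^1$ to $L^\infty$ estimate [16] and the unit mass give

$$\rho(x,t)\le C(1+|x|)^{nd},\tag{10}$$

locally uniformly in $t>0$. Hence $\Psi\le\exp\big(C(1+|x|)^d\big)$.

Fix $t_0>0$ and a large integer $k$. Put $R=k^{1/d}$ and $\ell=R/k$, so that $k\ell^2=\ell^2R^d=k^{2/d-1}$ is small. For $0\le j\le k$ define

$$Q_j=\{|x|\le2R-j\ell,\ \ t_0-(k-j)\ell^2\le t\le t_0\},\qquad m_j=\ell^j\max_{|\alpha|=j}\sup_{Q_j}|\partial_x^\alpha\Psi|.$$

The interior gradient estimate [16] on a backward cylinder of radius $\ell$ and height $\ell^2$ is

$$\ell|\nabla g|\le C\sup|g|+C\ell^2\sup|(\partial_t-\Delta)g| .$$

Apply it to $g=\partial^\alpha\Psi$, for which

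$$(\partial_t-\Delta)g=-\sum_{\beta\le\alpha,\ |\beta|\le d}\binom\alpha\beta\,\partial^\beta W\,\partial^{\alpha-\beta}\Psi .$$

We have $\binom\alpha\beta\le k^{|\beta|}$, $|\partial^\beta W|\le CR^{d-|\beta|}$ and $k\ell=R$. Therefore

$$m_{j+1}\le Cm_j+C\ell^2R^d\max_{i\le j}m_i\le C_1\max_{i\le j}m_i ,$$

with $C_1\ge1$ independent of $j$ and $k$. Since $m_0\le e^{Ck}$, we obtain $m_k\le C_2^k$.

For a unit vector $e$ and $|x|\le k^{1/d}$ this gives

$$\frac{|\partial_e^k\Psi(x,t_0)|}{k!}\le\big(C_3k^{-1/d}\big)^k .$$

By Taylor's theorem, the restriction of $\Psi(\cdot,t_0)$ to any real line extends to an entire function of order at most $d$.

Fix such a line, with complex coordinate $\zeta$. The functions $\ln\Psi(\cdot,t)$ span a finite-dimensional space. So there are finitely many times $t_j$ and continuous coefficients $a_j(t)$ with

$$\frac{\partial_\zeta\Psi(\zeta,t)}{\Psi(\zeta,t)}=\sum_ja_j(t)\frac{\partial_\zeta\Psi(\zeta,t_j)}{\Psi(\zeta,t_j)} .$$

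This holds for real $\zeta$, and hence as an identity of meromorphic functions. At each complex point the residue of the left side is an integer, while that of the right side is continuous in $t$. The zeros of $\Psi$ and their multiplicities are thus independent of $t$.

By Hadamard's theorem, $\ln\Psi(t)-\ln\Psi(s)$ is a polynomial of degree at most $d$ on the line. This holds on every line, so all its derivatives of order $d+1$ vanish. ∎

### C. The degree is two

**Lemma 3.** *Let $g>0$ be a smooth solution of $\partial_tg=\Delta g+b\cdot\nabla g$ on $\mathbb R^n\times[t_0,t_1]$. Suppose $Gx\cdot b(x,t)\le C(1+|x|^2)$ for a symmetric positive definite $G$. Then $\ln g(x,t_1)\ge-C'(1+|x|^2)$.*

*Proof.* We may assume $t_1-t_0\le1$. Put $r^2=x\cdot Gx$, $\tau=t-t_0$ and $g_0=\epsilon e^{-\beta r^2/\tau}$. Then

$$\frac{(\Delta+b\cdot\nabla-\partial_t)g_0}{g_0}=\frac{4\beta^2|Gx|^2-\beta r^2}{\tau^2}-\frac{2\beta(\operatorname{tr}G+Gx\cdot b)}{\tau}.$$

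For large $\beta$ this is positive on $r\ge1$. Let $\epsilon$ be the minimum of $g$ on $\{r\le1\}\times[t_0,t_1]$. In the region $r\ge1$, $g_0$ vanishes at $\tau=0$ and at infinity, and $g_0\le g$ on $r=1$. The minimum principle gives $g\ge g_0$ there. ∎

*Proof of Theorem 2(a).* Letting $s\to\infty$ in Lemma 2 and using (9) shows that $V$ consists of polynomials. It remains to bound $\psi$ on both sides by $C(1+|x|^2)$.

Estimate (10), applied to the stationary solution $e^{-u}$, gives $u\ge-C\ln(2+|x|)$. With (4) this yields $-Gx\cdot\nabla u\le C(1+|x|^2)$. Lemma 3 applied to $h$ now gives

$$\psi(x,t)\ge-C_t(1+|x|^2).\tag{11}$$

For the upper bound, put $\tilde u=u+a(1+|x|^2)$. For large $a$ we have $\tilde u\ge1+|x|^2$, and (4) gives $Gx\cdot\nabla\tilde u\ge-C$. Hence

$$\tilde u(e^{sG}x)\le C\tilde u(x),\qquad-1\le s\le0.$$

By (10) and (11), $|\psi(t)|\le C_t\tilde u$. These functions span $V$, so $|f|\le C\|f\|\tilde u$ for all $f\in V$.

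The functions $s\mapsto f(e^{sG}x)$, for $f\in V$ and $x\in\mathbb R^n$, lie in one finite-dimensional space of exponential sums. On that space the derivative at $s=0$ is controlled by the maximum on $[-1,0]$. Therefore

$$|Gx\cdot\nabla f(x)|\le C\max_{-1\le s\le0}|f(e^{sG}x)|\le C_4\|f\|\,\tilde u(x).$$

By (9), $2C_4\|\psi(t)\|\le\delta$ for all large $t$. At those times (4) gives

$$Gx\cdot(2\nabla\psi-\nabla u)\le\delta\tilde u-\delta u+C(1+|x|^2)\le C'(1+|x|^2).$$

The reciprocal $g=1/h$ solves

$$\partial_tg=\Delta g+(2\nabla\psi-\nabla u)\cdot\nabla g .$$

Lemma 3 applied to $g$ gives $\psi(x,t)\le C_t(1+|x|^2)$ for large $t$. Together with (11), this shows that the polynomial $\psi(t)$ lies in $\mathcal P_2$ for large $t$. These values span $V$, which proves (5). ∎

### D. Splitting of the potential

*Proof of Theorem 2(b).* Choose $\kappa$ so that $v=u+\kappa|x|^2/2$ is convex. The inequality $v(0)\ge v(x)-x\cdot\nabla v$ gives (4), so $\psi(t)\in\mathcal P_2$. By (8), $\nabla v\cdot\nabla\psi\in\mathcal P_2$.

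We claim that *if $v$ has degree at most three on one line $p+se$, then $\partial_ev$ is affine.* By convexity the degree on that line is at most two, and

$$v(x+se)\le\tfrac12v(2x-p)+\tfrac12v(p+2se).$$

So $v$ has degree at most two on every parallel line, and $\partial_e^2v$ is a bounded polynomial, hence a constant. It follows that

$$D^2v(x)+sD^2\partial_ev(x)=D^2v(x+se)\ge0\qquad\text{for all real }s.$$

This forces $D^2\partial_ev=0$, and proves the claim.

Fix $t$ and write $\nabla\psi=H(x-p)+b$, with $H$ symmetric and $Hb=0$. On the line $p+sb$ we have $\nabla v\cdot\nabla\psi=dv/ds$. By the claim, $\partial_bv$ is affine, and so $H(x-p)\cdot\nabla v\in\mathcal P_2$.

If $He=me$ with $m\ne0$, this last function equals $ms\,dv/ds$ on the line $p+se$. So $\partial_ev$ is affine too. Hence $\partial_eu$ is affine for every $e$ in the span $X$ of all the vectors $\nabla\psi(x,t)$.

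Let $\nu\perp X$. Then $\partial_\nu\psi=0$, and differentiating (8) gives $\nabla\partial_\nu u\cdot\nabla\psi=0$. The component of $\nabla\partial_\nu u$ in $X$ is a constant vector orthogonal to all $\nabla\psi$, so it vanishes. Thus $u=Q(y)+u_2(z)$ with $y\in X$ and $Q$ quadratic, and $\psi$ is a quadratic in $y$. ∎

Conversely, for every such splitting the Gaussian solutions of the Ornstein–Uhlenbeck equation in $y$ give maximum entropy solutions. Part (b) is therefore a complete list.

### E. Strong confinement

*Proof of Theorem 2(c).* We first show that $V$ consists of bounded functions. If the $O_i$ are bounded, so is $\psi(t)-\psi(s)$, and we let $s\to\infty$. Under the other hypothesis,
$$\|h(t+t_0)-1\|_\infty\le C\|h(t)-1\|_{L^1(\mu)}\to0 .$$
So $\psi(t)$ is bounded for large $t$, and these values span $V$.

Continue the differential equation on $V$ backward to its maximal interval $(T_-,\infty)$. By analyticity, both (8) and $\int h\,d\mu=1$ persist. Thus $h(t+s)=P_sh(t)$ on this interval, and $\|\psi(t)\|_\infty$ is nonincreasing.

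Suppose that $R_j=\|\psi(t_j)\|_\infty\to\infty$ for some sequence $t_j$. For $\tau\ge0$ the functions $f_j^\tau=\psi(t_j+\tau/R_j)/R_j$ lie in the unit ball of $V$, and solve

$$\partial_\tau f_j^\tau=|\nabla f_j^\tau|^2+R_j^{-1}Lf_j^\tau .$$

Their $\tau$-derivatives are bounded in $V$. A subsequence therefore converges to a solution $f^\tau\in V$ of $\partial_\tau f=|\nabla f|^2$ on $[0,\infty)$. By (7), $f^0$ is concave. Being bounded, it is constant.

However, $\int e^{\psi}d\mu=1$ implies that the oscillation of $\psi$ is at least $\|\psi\|_\infty$. So $f^0$ has oscillation at least one, a contradiction.

Hence $\psi$ stays bounded in $V$, and $T_-=-\infty$. The set of all $h(t)$ is then relatively compact in $L^1(\mu)$. The contractions $P_s$ converge uniformly on compact sets, so $h(t)=P_sh(t-s)\to1$ as $s\to\infty$. Thus $h=1$. ∎

## IV. EXAMPLES

### A. Advection Equation

For $\partial_t\rho=-v\,\partial_x\rho$, the solution $\exp[-(x-vt)^{2k}]$ belongs to the closed family with constraints $x,\dots,x^{2k}$. Pure advection thus allows moments of any order. By Theorem 1, adding any positive diffusion constant leaves only the first two.

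### B. Diffusion Equation

For $u=0$, every maximum entropy solution in any dimension is Gaussian, whatever the constraints and $\rho_0$.

Indeed, (10) and Lemma 3 give $|\ln\rho(x,t)|\le C_t(1+|x|^2)$. By Lemma 2, $\ln\rho(s)-\ln\rho(t)\in\mathcal P_2$. The heat kernel representation gives $(4\pi t)^{n/2}\rho(x,t)\to1$ pointwise as $t\to\infty$. So $\ln\rho(s)$ is a pointwise limit of elements of $\mathcal P_2$, and lies in $\mathcal P_2$.

### C. Fokker–Planck Equation with Logarithmic and Anharmonic Potentials

A smooth version of the logarithmic potential of [2] is $u=\frac12U_0\ln(1+x^2)$ with $U_0>1$. Here $W(0)=-U_0/2$ and $W\to0$ at infinity, so $W$ is not quadratic. By Theorem 1, the static power law belongs to no closed family with $N\ge1$.

The lattice potential $u=\sum_ix_i^4+x\cdot Jx$ has its Hessian bounded below for every coupling matrix $J$, and it has no harmonic direction. By Theorem 2(b), no finite set of constraints describes any nonequilibrium solution exactly.

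Theorem 2(c) gives the same conclusion for smooth confining potentials whose $W$ lies between two positive multiples of $|x|^a$, $a>2$, at infinity. For these the required bound on $P_t$ is the intrinsic ultracontractivity theorem of Davies and Simon [17].

### D. Two Exceptional Solutions in the Plane

The conclusion of Theorem 2(a) does not extend to all smooth forces. Let $g(s)=s+\frac12\sin s$, so that $g+g''=s$, and put

$$b=\big(-2x_1-g'(x_2)^2,\ -x_2/g'(x_2)\big).$$

Since $x\cdot b\le-\frac23|x|^2+\frac94|x|$, the operator $\Delta+b\cdot\nabla$ has a smooth positive invariant probability density $\rho_0$, and $\int e^{\epsilon|x|^2}\rho_0\,dx<\infty$ for small $\epsilon$ [18]. Take the nonconservative force $K=2\nabla\ln\rho_0-b$ and $c=0$. Then $B=b$ and $\gamma=0$, and substitution shows that

$$\rho=\rho_0\exp\big[e^{-2t}x_1+e^{-t}g(x_2)-\tfrac14e^{-4t}\big]$$

is a solution of finite mass. Its constraint $g(x_2)$ is not a polynomial. The multipliers lie on a parabola, as Section II requires of such an exception.

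For conservative forces there are exceptions of infinite mass. Take $u=x_1+2e^{x_1}$, for which $W=\frac14+e^{2x_1}$. Substitution shows that

$$\rho=\exp\big[-\tfrac12(x_1+x_2)-e^{x_1}\big(1-\cos(x_2-t)\big)\big]$$

solves (1) with $c=0$. Its constraints are $e^{x_1}\cos x_2$ and $e^{x_1}\sin x_2$.

## V. CONCLUSIONS

In the presence of diffusion, first and second moments are the only constraints that close a transport equation of the form (1) exactly. This holds in every dimension, for arbitrary smooth forces and sources. For conservative forces, closure requires the effective potential $W$ to split off a quadratic part.

For confining polynomial potentials satisfying (4), one exact solution already forces the form proposed in [2]. When the Hessian is bounded below, such a solution can evolve only along decoupled harmonic directions. Under strong confinement it cannot evolve at all.

Two questions are not settled here. One is whether (5) holds for every smooth confining potential. The other is whether the splitting in Theorem 2(b) follows from (4) alone. The examples of Section IV D show that any general result for single solutions needs hypotheses on both the force and the mass.
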